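\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\asp}{\operatorname{ASP}}
\newcommand{\ts}[1]{\widetilde{\Sigma}_{#1}}

\title{General transmission via pencils on an elliptic ruled surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pflueger bounded the dimensions of the transmission loci of a very general twice-marked curve, and of a very general twice-marked curve with $kp\sim kq$. The Brill--Noether and Hurwitz--Brill--Noether dimension bounds are special cases. We give a short proof of his theorem, in every characteristic, by induction on the genus. All the curves in the induction lie on one ruled surface, and each step uses an explicit pencil. The only combinatorial operation required is to sort two adjacent values of a permutation.
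\end{abstract}

\maketitle

\section{Introduction}

When a curve degenerates, how much of the limit of a special line bundle do you need to remember? The usual answer is all of it. A line bundle has one limit for each way of distributing its degree among the components, and each limit inherits conditions from the nearby smooth curves. Limit linear series are one way to organize these conditions. For twice-marked curves, Pflueger \cite{Pfl26} organizes them by a Demazure product of permutations.

For an upper bound on dimension, one can afford to forget most of this. Let the curve acquire an elliptic tail, and look only at limits of degree $0$ on the tail. If such a limit is nontrivial on the tail, its sections vanish there, and we obtain a condition on a curve of smaller genus. If it is trivial on the tail, we discard the condition. The point of this paper is that the discarded conditions are worth at most one dimension, and that they occur only when the line bundle on the tail has lost its one parameter.

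\subsection{Transmission permutations and transmission loci}

We use the definitions of \cite{Pfl26}. Let $\asp$ be the group of bijections $\tau:\ZZ\to\ZZ$ with $n\tau(n)>0$ for all but finitely many $n$. For $\tau\in\asp$ and $a,b\in\ZZ$, the numbers
\[
h^0_\tau(a,b)=\#\{n\ge b:\tau(n)\le a\},\qquad h^1_\tau(a,b)=\#\{n<b:\tau(n)>a\}
\]
are finite. The \emph{shift} of $\tau$ is $\chi_\tau=h^0_\tau(-1,0)-h^1_\tau(-1,0)$.

Let $(C,p,q)$ be a twice-marked smooth curve of genus $g$. Each line bundle $L$ on $C$ has a \emph{transmission permutation} $\tau_L\in\asp$, determined by
\begin{equation}\label{eq:tauL}
h^i(C,L(ap-bq))=h^i_{\tau_L}(a,b)\qquad\text{for }i=0,1\text{ and all }a,b\in\ZZ
\end{equation}
(see Lemma~\ref{lem:exists}). Each $\tau\in\asp$ has a \emph{transmission locus}
\[
W^\tau(C,p,q)=\big\{L\in\Pic^{\chi_\tau+g}(C):\ h^0(C,L(ap-bq))\ge h^0_\tau(a,b)\text{ for all }a,b\in\ZZ\big\}.
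\]

Fix an integer $k$, with $k=0$ or $k\ge2$. Let $\ts{k}$ consist of those $\tau\in\asp$ with $\tau(n+k)=\tau(n)+k$ for all $n$; thus $\ts{0}=\asp$. An \emph{inversion} of $\tau$ is a pair $(i,j)$ with $i<j$ and $\tau(i)>\tau(j)$. For $\tau\in\ts{k}$, let $\inv_k(\tau)$ be the number of inversions up to translation by multiples of $(k,k)$. It may be infinite.

\begin{defn}
The curve $(C,p,q)$ has \emph{$k$-general transmission} if $\tau_L\in\ts{k}$ for every line bundle $L$ on $C$, and
\begin{equation}\label{eq:bound}
\dim W^\tau(C,p,q)\le g-\inv_k(\tau)\qquad\text{for all }\tau\in\ts{k}.
\end{equation}
\end{defn}

\subsection{The ruled surface}\label{ss:surface}

Choose an elliptic curve $E$ and a line bundle $\eta\in\Pic^0(E)$ of order exactly $k$, or of infinite order if $k=0$. Over an uncountable algebraically closed field this is always possible; in positive characteristic, take $E$ ordinary. Let $\varphi:S\to E$ be the $\PP^1$-bundle obtained by adding a section at infinity $P$ to the total space of $\eta$, and let $Q$ be the zero section. The tautological section of $\varphi^*\eta$ has divisor $Q-P$, and $P\cap Q=\emptyset$. Identifying $Q$ with $E$, we get
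\begin{equation}\label{eq:surface}
\cO_S(Q-P)\cong\varphi^*\eta,\qquad \cO_S(P)|_Q\cong\cO_Q,\qquad \cO_S(Q)|_Q\cong\eta .
\end{equation}

Let $F$ be a fiber of $\varphi$. A smooth connected curve $C\in|gP+F|$ has $C\cdot P=C\cdot Q=1$, so it meets $P$ and $Q$ transversally at one point each. We take these as its marked points $p$ and $q$. Since $kP\sim kQ$ on $S$, the relation $kp\sim kq$ holds automatically.

For $\eta$ of infinite order, these are the curves of Farkas and Tarasca \cite[\S2]{FT17}, who were inspired by Treibich \cite{Tre93}. They proved the two-pointed Brill--Noether theorem for them by splitting off the section $Q$ and applying limit linear series. We borrow both their surface and their degeneration. Torsion plays a similar role in the construction of $k$-gonal curves on Halphen surfaces by Farkas, Feyzbakhsh and Rojas \cite[Theorem 1.7]{FFR25}.

\subsection{Results}

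Let $\cH_{g,k,2}\subseteq\cM_{g,2}$ be the locus of twice-marked smooth curves with $kp\sim kq$. Our aim is a new proof of the main theorem of \cite{Pfl26}.

\begin{thm}[Pflueger]\label{thm:main}
A very general point of $\cM_{g,2}$ has $0$-general transmission, and is Brill--Noether general. For each $k\ge2$, the stack $\cH_{g,k,2}$ has a component whose very general point has $k$-general transmission, and is Hurwitz--Brill--Noether general.
\end{thm}

Brill--Noether generality means that all loci $W^r_d$ have the expected dimension, and Hurwitz--Brill--Noether generality means the same for all splitting loci; see Section~\ref{sec:BN}. For general curves and general covers, these dimension bounds are due to Griffiths--Harris \cite{GH80} and to Larson \cite{Lar21} and Cook-Powell--Jensen \cite{CPJ22}, respectively. We deduce Theorem~\ref{thm:main} from the following statement.

\begin{thm}\label{thm:surface}
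Suppose the ground field is uncountable. For each $g\ge0$, there are a fiber $F$ of $\varphi$ and a smooth connected curve $C\in|gP+F|$ of genus $g$ such that $(C,p,q)$ has $k$-general transmission.
\end{thm}

The proof in \cite{Pfl26} uses chains of elliptic curves, as does Aggarwal's finer study of transmission loci \cite{Agg26}. It relies on the construction of the Demazure product on $\asp$, a theorem reducing Demazure products to reduced products, and the theory of essential sets, all developed in \cite{Pfl22}. For $k\ge2$ one must also smooth the chain while keeping $kp\sim kq$, which is done in \cite{LLV25} with admissible covers. Closer to our argument is that of Bud and Haburcak \cite{BH26}, who treat conditions at a single point by induction on the genus, using admissible covers and limit linear series. Their Lemma 1.12 is a one-point antecedent of our Proposition~\ref{prop:tail}. See also \cite{Oss14} for a characteristic-free proof of the classical theorem along inductive lines.

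We need none of these tools. Our proof has three steps.
\begin{enumerate}
\item If the conditions defining $W^\tau$ are dropped for one residue class of $b$ modulo $k$, what remains implies the conditions of a permutation with at most one inversion fewer (Lemmas~\ref{lem:sort} and~\ref{lem:forget}). This takes the place of the Demazure product.
\item A curve from Theorem~\ref{thm:surface}, together with $Q$, is smoothed by a pencil on $S$, and step (1) carries the bound \eqref{eq:bound} to the next genus (Section~\ref{sec:pencil}). No deformation theory is involved, even when the characteristic divides $k$.
\item The bounds for $W^r_d$ and for splitting loci follow by counting inversions of $\tau_L$, without identifying these loci with transmission loci (Section~\ref{sec:BN}).
\end{enumerate}
Apart from textbook facts, the proofs of general transmission and of all upper bounds use only the relative Jacobian and the irreducibility of $\cM_{g,2}$. To turn the upper bounds of step (3) into equalities we quote, exactly as \cite{Pfl26} does, the existence theorems valid for every curve and every cover.

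\section*{Conventions}

The ground field is algebraically closed, of arbitrary characteristic. Marked points are distinct. We set $\dim\emptyset=-\infty$, so a negative bound on dimension asserts emptiness. Congruence modulo $0$ is equality. \emph{Very general} means outside a countable union of proper closed subsets.

The loci we consider, in Picard varieties and in moduli, are closed and commute with extension of the algebraically closed ground field. Such an extension preserves irreducible components and their dimensions. It therefore suffices to prove Theorem~\ref{thm:main} after an extension, and \emph{we assume from now on that the ground field is uncountable}. An irreducible variety is then never a countable union of proper closed subsets.

\section{Sorting in $\ts{k}$}

Every $\tau\in\asp$ satisfies a Riemann--Roch formula:
\begin{equation}\label{eq:RR}
h^0_\tau(a,b)-h^1_\tau(a,b)=\chi_\tau+a-b+1 .
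\end{equation}
At $(a,b)=(-1,0)$ this is the definition of $\chi_\tau$. When $a$ increases by one, the integer $\tau^{-1}(a+1)$ either enters the set counted by $h^0_\tau$ or leaves the set counted by $h^1_\tau$. When $b$ increases by one, the integer $b$ either leaves the first set or enters the second. So \eqref{eq:RR} holds for all $a,b$.

\begin{defn}
Let $\tau\in\ts{k}$ and $m\in\ZZ$. Since $k\ne1$, the pairs $\{b-1,b\}$ with $b\equiv m\pmod k$ are disjoint. Let $\tau_m\in\ts{k}$ be obtained from $\tau$ by putting its two values on each of these pairs in increasing order.
\end{defn}

\begin{lemma}\label{lem:sort}
We have $h^i_{\tau_m}(a,b)=h^i_\tau(a,b)$ whenever $b\not\equiv m\pmod k$. Moreover $\chi_{\tau_m}=\chi_\tau$ and $\inv_k(\tau_m)\ge\inv_k(\tau)-1$.
\end{lemma}

\begin{proof}
If $b\not\equiv m$, each pair lies within $\{n\ge b\}$ or within $\{n<b\}$. This gives the first claim, and \eqref{eq:RR} then gives the second.

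By periodicity, either $\tau_m=\tau$, or $\tau_m=\tau\sigma$ where $\sigma$ swaps every pair. In the latter case, let $(i,j)$ be an inversion of $\tau$ that is not one of the pairs. Then $\sigma(i)<\sigma(j)$, so $(\sigma(i),\sigma(j))$ is an inversion of $\tau_m$. This assignment is injective and commutes with translation by $(k,k)$, and the excluded pairs form a single translation class.
\end{proof}

\section{Transmission permutations on smooth curves}

Let $(C,p,q)$ be a twice-marked smooth curve of genus $g$. Let $L$ be a line bundle of degree $d$ on $C$, and write $h(a,b)=h^0(C,L(ap-bq))$. The first lemma is from \cite{Pfl26}; we give a direct proof.

\begin{lemma}\label{lem:exists}
There is a unique $\tau_L\in\asp$ satisfying \eqref{eq:tauL}. Its shift is $d-g$. If $kp\sim kq$, then $\tau_L\in\ts{k}$.
\end{lemma}

\begin{proof}
The difference $h(a,n)-h(a,n+1)$ is $1$ if some section of $L$ over $C\setminus\{p,q\}$ has order exactly $n$ at $q$ and order at least $-a$ at $p$, and is $0$ otherwise. So it is nondecreasing in $a$. By Riemann--Roch it is $0$ for $a<n-d$ and $1$ for $a\ge n-d+2g$. Let $\tau(n)$ be the least $a$ for which it is $1$; this choice is forced by \eqref{eq:tauL}. Summing over $n\ge b$ gives $h(a,b)=\#\{n\ge b:\tau(n)\le a\}$.

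For fixed $a$ and all $b\ll0$ we get $\#\{n\ge b:\tau(n)=a\}=h(a,b)-h(a-1,b)=1$. So $\tau$ is a bijection, and it lies in $\asp$ because $\tau(n)-n$ is bounded. For $b\ll0$, both $h^1(C,L(ap-bq))$ and $h^1_\tau(a,b)$ vanish. Comparing \eqref{eq:RR} with Riemann--Roch now gives $\chi_\tau=d-g$, and then \eqref{eq:tauL} for $i=1$ and all $a,b$. Finally, $kp\sim kq$ implies $h(a+k,b+k)=h(a,b)$, hence $\tau(n+k)=\tau(n)+k$.
\end{proof}

The next lemma is the heart of the proof. It is a form of the lifting property of Bruhat order \cite[Proposition 2.2.7]{BB05}, and is all that we retain of the Demazure product.

\begin{lemma}\label{lem:forget}
Let $\tau\in\ts{k}$ have shift $d-g$, and let $m\in\ZZ$. If $h(a,b)\ge h^0_\tau(a,b)$ for all $a$ and all $b\not\equiv m\pmod k$, then $L\in W^{\tau_m}(C,p,q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sort}, $\tau_m$ has shift $d-g$, and $h(a,b)\ge h^0_{\tau_m}(a,b)$ when $b\not\equiv m$. Now let $b\equiv m$, so that $b\pm1\not\equiv m$. If $\tau_m(b)>a$, then
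\[
h(a,b)\ge h(a,b+1)\ge h^0_{\tau_m}(a,b+1)=h^0_{\tau_m}(a,b).
\]
Otherwise $\tau_m(b-1)<\tau_m(b)\le a$, and
\[
h(a,b)\ge h(a,b-1)-1\ge h^0_{\tau_m}(a,b-1)-1=h^0_{\tau_m}(a,b).\qedhere
\]
\end{proof}

\section{Relative transmission loci}\label{sec:relative}

Let $B$ be a scheme of finite type over the ground field. Let $\cX\to B$ be a flat projective family, with a section, whose fibers $X_t$ are connected nodal curves of compact type and genus $g$. Line bundles of degree $0$ on every component of a fiber are parametrized by an abelian scheme $J\to B$, and there is a universal line bundle on $\cX\times_BJ$ \cite[\S\S8.1, 9.2, 9.4]{BLR90}.

Fix line bundles $\cP,\cQ$ on $\cX$. For $\tau\in\ts{k}$, put $d=\chi_\tau+g$ and
\[
\cW^\tau=\big\{(t,N)\in J:\ h^0(X_t,N\otimes\cP^{d+a}\otimes\cQ^{-b})\ge h^0_\tau(a,b)\text{ for all }a,b\in\ZZ\big\}.
\]
If $X_t$ is smooth and $\cP,\cQ$ restrict to $\cO(p),\cO(q)$ on it, then $N\mapsto N(dp)$ identifies the fiber $\cW^\tau_t$ with $W^\tau(X_t,p,q)$. Call $t\in B$ \emph{good} if $\dim\cW^\tau_t\le g-\inv_k(\tau)$ for all $\tau\in\ts{k}$.

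\begin{lemma}\label{lem:semicont}
The points of $B$ that are not good form a countable union of closed subsets.
\end{lemma}

\begin{proof}
For $(i,j,r)\in\ZZ^3$, the condition $h^0(X_t,N\otimes\cP^i\otimes\cQ^j)\ge r$ defines a closed subset of $J$. Each $\cW^\tau$ is an intersection of such subsets, hence of finitely many of them, as $J$ is noetherian. So the $\cW^\tau$ are closed, and only countably many are distinct, even though $\ts{0}$ is uncountable. Since $J\to B$ is proper, each set $\{t:\dim\cW^\tau_t>g-\inv_k(\tau)\}$ is closed, and only countably many such sets occur.
\end{proof}

\section{The induction on the genus}\label{sec:pencil}

\subsection{The pencil}

Return to the surface $S$ of Section~\ref{ss:surface}, and write $F_z$ for the fiber through $z\in Q$. Let $g\ge1$, and suppose that $C\in|(g-1)P+F|$ is a smooth connected curve of genus $g-1$. Call its marked points $p=C\cap P$ and $x=C\cap Q$. Restricting the linear equivalence to the genus $1$ curve $Q$ shows that $F=F_x$.

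Define $y\in Q$ by $\cO_Q(y)\cong\eta(x)$. Then $y\ne x$, and \eqref{eq:surface} gives
\[
C+Q\ \sim\ gP+F_y .
\]
Let $s_0$ and $s_1$ be sections of $\cO_S(C+Q)$ with divisors $C+Q$ and $gP+F_y$, respectively. Note that $s_0(x)=0$ and $s_1(x)\neq0$. The curves $X_t=\{s_0=ts_1\}$ form a flat projective family over $\mathbb{A}^1$. It has a section, since $s_0$ and $s_1$ both vanish at $p$. The fiber $X_0=C\cup Q$ is of compact type and genus $g$, and its only singularity is the node $x$.

\begin{lemma}\label{lem:pencil}
There is an open neighborhood $B$ of $0\in\mathbb{A}^1$ such that $X_t$ is smooth and connected of genus $g$ for all $t\in B\setminus\{0\}$.
\end{lemma}

\begin{proof}
Near $x$ we can write $s_0/s_1=uv$, where $u,v$ are local parameters on $S$. The family is given there by $uv=t$, so $(x,0)$ is an isolated point of its non-smooth locus. The rest of that locus is closed and misses $X_0$, so by properness it misses all fibers near $0$. Finally, $h^0(\cO_{X_t})=1$ near $0$ by semicontinuity, and $\chi(\cO_{X_t})$ is constant.
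\end{proof}

\subsection{The special fiber}

Apply Section~\ref{sec:relative} to the family over $B$, with $\cP$ and $\cQ$ the pullbacks of $\cO_S(P)$ and $\cO_S(Q)$. Fix $\tau\in\ts{k}$ and let $d=\chi_\tau+g$. Identify the Jacobian of $X_0$ with $\Pic^{d-1}(C)\times\Pic^0(Q)$ by
\[
N\longmapsto (A,M)=\big(N|_C(dp-x),\ N|_Q\big).
\]
Note that $d-1$ is the degree of the line bundles in $W^\tau(C,p,x)$.

\begin{prop}\label{prop:tail}
With this identification,
\[
\cW^\tau_0\ \subseteq\ \Big(W^\tau(C,p,x)\times\Pic^0(Q)\Big)\ \cup\ \bigcup_{m\in\ZZ}\Big(W^{\tau_m}(C,p,x)\times\{\eta^m\}\Big).
\]
\end{prop}

\begin{proof}
Let $N\in\cW^\tau_0$. By \eqref{eq:surface}, the line bundle $N((d+a)P-bQ)$ on $X_0$ restricts to $M\otimes\eta^{-b}$ on $Q$, and to $A(ap-bx+x)$ on $C$. If $M\not\cong\eta^b$, the first restriction is nontrivial of degree $0$, so it has no nonzero sections. A section on $X_0$ is then the same thing as a section on $C$ vanishing at $x$. Therefore
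\[
h^0(C,A(ap-bx))\ge h^0_\tau(a,b)\qquad\text{whenever }M\not\cong\eta^b .
\]
If $M$ is not a power of $\eta$, this says that $A\in W^\tau(C,p,x)$. If $M\cong\eta^m$, the inequality holds for all $b\not\equiv m\pmod k$, by the choice of the order of $\eta$. Lemma~\ref{lem:forget} then gives $A\in W^{\tau_m}(C,p,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Since $kp\sim kq$ on all the curves in question, Lemma~\ref{lem:exists} leaves only \eqref{eq:bound} to be proved.

For $g=0$, take $C=F\cong\PP^1$. We must show that $W^\tau(C,p,q)$ is empty if $\tau$ has an inversion $(i,j)$. At $(a,b)=(\tau(j),j)$, both $h^0_\tau$ and $h^1_\tau$ are positive. If $L\in W^\tau(C,p,q)$, then by \eqref{eq:RR} and Riemann--Roch both $h^0$ and $h^1$ of $L(ap-bq)$ are positive. No line bundle on $\PP^1$ has this property.

Now let $g\ge1$, let $(C,p,x)$ be a curve provided by the theorem in genus $g-1$, and form the pencil above. By induction and Lemma~\ref{lem:sort},
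\begin{align*}
\dim W^\tau(C,p,x)+1&\le g-\inv_k(\tau),\\
\dim W^{\tau_m}(C,p,x)&\le g-1-\inv_k(\tau_m)\le g-\inv_k(\tau).
\end{align*}
Each component of $\cW^\tau_0$ lies in one of the countably many closed sets on the right side of Proposition~\ref{prop:tail}, so $\dim\cW^\tau_0\le g-\inv_k(\tau)$. Thus $0\in B$ is good. By Lemma~\ref{lem:semicont}, all but countably many $t\in B$ are good. For any good $t\ne0$, the curve $X_t\in|gP+F_y|$ is as required, by Lemma~\ref{lem:pencil}.
\end{proof}

\begin{proof}[Proof of general transmission in Theorem~\ref{thm:main}]
Let $\cH$ be an irreducible component of $\cH_{g,k,2}$ containing the curve of Theorem~\ref{thm:surface}. If $k=0$, then $\cH=\cM_{g,2}$, since this stack is irreducible \cite{DM69}. Apply Lemma~\ref{lem:semicont} to the universal curve over a smooth cover of $\cH$ of finite type, with $\cP=\cO(p)$ and $\cQ=\cO(q)$. The closed sets in its proof depend only on the isomorphism class of the marked fiber, so they descend to $\cH$. Hence \eqref{eq:bound} fails only on a countable union of closed subsets of $\cH$, and these are proper because they omit our curve. The condition $\tau_L\in\ts{k}$ holds on all of $\cH$ by Lemma~\ref{lem:exists}.
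\end{proof}

\section{Brill--Noether varieties and splitting loci}\label{sec:BN}

It remains to deduce the two classical forms of generality. Throughout this section, $(C,p,q)\in\cH_{g,k,2}$ has $k$-general transmission.

\begin{lemma}\label{lem:generic}
Let $Z\subseteq\Pic^d(C)$ be closed. If $\inv_k(\tau_L)\ge c$ for all $L\in Z$, then $\dim Z\le g-c$.
\end{lemma}

\begin{proof}
We may assume $Z$ is irreducible. Each of the countably many functions $L\mapsto h^0(C,L(ap-bq))$ takes its minimum on a dense open subset of $Z$, so some $L\in Z$ minimizes all of them. Then $Z\subseteq W^{\tau_L}(C,p,q)$, and \eqref{eq:bound} applies.
\end{proof}

\subsection{Brill--Noether loci}

For $r\ge0$ and $g-d+r>0$, let $W^r_d(C)=\{L\in\Pic^d(C):h^0(C,L)\ge r+1\}$. Its expected codimension is $(r+1)(g-d+r)$.

\begin{prop}\label{prop:BN}
If $k=0$, then $\dim W^r_d(C)\le g-(r+1)(g-d+r)$.
\end{prop}

\begin{proof}
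Let $L\in W^r_d(C)$. As noted in \cite{Pfl26}, each pair $i<0\le j$ with $\tau_L(j)\le0<\tau_L(i)$ is an inversion. By \eqref{eq:tauL} there are $h^0(C,L)\,h^1(C,L)\ge(r+1)(g-d+r)$ such pairs. Apply Lemma~\ref{lem:generic}.
\end{proof}

\subsection{Splitting loci}

Let $k\ge2$, and let $\pi:C\to\PP^1$ be the degree $k$ cover having $kp$ and $kq$ as fibers. For $\vec e=(e_1,\dots,e_k)\in\ZZ^k$, put $V=\bigoplus_i\cO_{\PP^1}(e_i)$. The \emph{splitting locus} of $\vec e$ is
\[
W^{\vec e}(C,kp)=\big\{L\in\Pic^{g-1+\chi(V)}(C):\ h^0(C,L(jkp))\ge h^0(\PP^1,V(j))\text{ for all }j\in\ZZ\big\}.
\]
Its expected codimension is $u(\vec e)=\sum_{i,j}\max\{0,e_i-e_j-1\}=h^1(V\otimes V^\vee)$. Following Larson \cite[\S3]{Lar21}, we bound it through the endomorphism bundle of $\pi_*L$.

\begin{prop}\label{prop:HBN}
If $k\ge2$, then $\dim W^{\vec e}(C,kp)\le g-u(\vec e)$.
\end{prop}

\begin{proof}
Let $L\in W^{\vec e}(C,kp)$, and write $\tau=\tau_L$ and $U=\pi_*L$. By the projection formula, $h^i(U(j))=h^i_\tau(jk,0)$. For $0\le n<k$, put $f_n=\lfloor-\tau(n)/k\rfloor$. Counting one residue class at a time,
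\[
h^0(U(j))=\sum_{n=0}^{k-1}\#\{\ell\ge0:\tau(n)+\ell k\le jk\}=\sum_{n=0}^{k-1}\max\{0,f_n+j+1\}.
\]
A vector bundle on $\PP^1$ is determined by these numbers, so $U\cong\bigoplus_n\cO_{\PP^1}(f_n)$.

Since $\tau(n)\le-kf_n$, every $i<0$ with $\tau(i)>-kf_n$ gives an inversion $(i,n)$. There are $h^1_\tau(-kf_n,0)=h^1(U(-f_n))$ such $i$. No two of these inversions differ by a multiple of $(k,k)$, because $0\le n<k$. Summing over $n$ gives $\inv_k(\tau)\ge h^1(U\otimes U^\vee)$.

By assumption $h^0(U(j))\ge h^0(V(j))$ for all $j$. The same holds for $h^1$, since $U$ and $V$ have equal rank and Euler characteristic. As $U^\vee$ and $V^\vee$ are sums of line bundles, these inequalities and Serre duality give
\[
h^1(U\otimes U^\vee)\ge h^1(V\otimes U^\vee)=h^0(U\otimes V^\vee(-2))\ge h^0(V\otimes V^\vee(-2))=u(\vec e).
\]
Apply Lemma~\ref{lem:generic}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
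Propositions~\ref{prop:BN} and~\ref{prop:HBN} show that each locus has at most the expected dimension, and is empty when that number is negative. The reverse inequalities require no generality. On every smooth curve, $W^r_d$ is nonempty when its expected dimension is nonnegative, and all its components have at least that dimension \cite{Kem71,KL72,KL74}. The same is true of $W^{\vec e}$ for every degree $k$ cover \cite[Lemma 2.1 and \S5]{Lar21}. So all these loci have exactly the expected dimension.
\end{proof}

\section{A question}

Each step of the induction excludes countably many members of a pencil, without identifying them.

\begin{qu}
Which smooth members of $|gP+F|$ fail to have $k$-general transmission?
\end{qu}

\end{document}
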